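\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}{\{0,1\}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\pin}{^{\mathrm{pin}}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}

\begin{document}
\title{Learning DNF under Every Bounded Bayesian Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

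\begin{abstract}
Heidari and Khardon showed that DNF is learnable in polynomial time with membership queries under a Bayesian network (BN) that meets three conditions: its graph is a tree, each parent has a weak effect on its children, and its conditional probabilities are bounded away from $0$ and $1$.

We prove that the third condition alone suffices. If the conditional probabilities of a given BN lie in $[c,1-c]$, then $s$-term DNF is learnable to error $\epsilon$ in time $\poly(n)(s/\epsilon)^{O(c^{-1}\log(1/c))}$, whatever the graph. The same method gives polynomial time under unknown Ising models of constant width, at any temperature. The first condition alone also suffices: under any given BN of logarithmic treewidth, with arbitrary parameters, DNF is learnable and decision trees are agnostically learnable in polynomial time. Some condition is needed. If pseudorandom generators of polynomial stretch exist in $\mathrm{NC}^0$, then no polynomial time algorithm learns DNF under all given BNs of in-degree two.
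\end{abstract}

\section{Introduction}

\citet{Valiant84} asked whether formulas in Disjunctive Normal Form (DNF) can be learned efficiently. When the input distribution is arbitrary, membership queries (MQ) do not help, under cryptographic assumptions \citep{AK95}. When it is uniform, or a product distribution with biases in $[c,1-c]$, \citet{Jackson97} gave a polynomial time MQ algorithm. Its main component is the KM algorithm, which finds the large Fourier coefficients of a function \citep{GL89,KM93}. Later work simplified the method and extended it to agnostic learning of decision trees \citep{GKK08,KST09,Feldman12}.

\citet{HK25} carried this approach to dependent variables. They attach an orthonormal basis to each Bayesian network (BN) and extend KM to that basis. They then bound the spectral norm of conjunctions when the BN is a \emph{tree}, is \emph{$c$-bounded} (all conditional probabilities lie in $[c,1-c]$), and is \emph{difference bounded} (a parent changes the conditional mean and standard deviation of a child by at most a constant $\alpha<1/2$). This yields polynomial time learning of DNF under such networks; they also treat $k$-junta distributions. They show that the spectral norm of a single literal can be exponential if the tree condition or the difference condition is dropped, and they ask whether stronger conditions on the parameters could accommodate more general graphs.

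Other recent results address different regimes. \citet{CGMV26} and \citet{FYYZ26} learn $\mathrm{AC}^0$ from random examples under high temperature graphical models, in quasi-polynomial time. \citet{BLST25} lift learners from a base distribution to distributions that decompose into pieces of that kind, such as decision tree distributions. \citet{ANPS25} give a distribution-free quasi-polynomial MQ algorithm for DNF whose terms have equal length. \citet{Gheorghiu26} learns DNF agnostically under the uniform distribution. To our knowledge, no polynomial time algorithm was known for all bounded BNs, even of in-degree two, or for all tree BNs.

Our first and main result removes both the tree condition and the difference condition. \emph{For every constant $c>0$, DNF is learnable in polynomial time with MQ under every given $c$-bounded BN.} The graph may be complete, since we only need to evaluate the conditional probabilities.

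The idea is to give up on expanding a term $T$ in a basis. A bounded BN can be sampled from a uniform seed in which each variable is \emph{pinned} to $0$ with a constant probability $\theta$, is pinned to $1$ with probability $\theta$, and otherwise consults its parents. As a function of the seed, $T$ may be very complicated. But the event that all literals of $T$ are pinned to true is a conjunction of seed bits, and it implies $T$. Conversely, given any input that satisfies $T$, this event has conditional probability at least $\theta^{|T|}$, which is inverse polynomial for the terms that matter. So it is enough to learn a set of seeds that nearly contains these conjunctions and rarely produces a negative example. The ordinary KM algorithm can do this. To classify an input, we sample many seeds that could have produced it and accept if any of them lies in the set.

Second, the argument applies to undirected models. Here the seed drives one sweep of Glauber dynamics started from a random example. The chain need not mix, so no high temperature assumption is required.

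Third, for trees we remove both conditions on the parameters. Terms can now be long and pins are unavailable, so we use a different method: a version of KM that constructs its basis from the function being queried. It handles trees over large alphabets with hidden variables, and hence BNs of logarithmic treewidth, hidden Markov models and mixtures of products. The exponent of the running time is an absolute constant. In the bounds of \citet{Feldman12} and \citet{HK25} it grows as $c\to0$, even for product distributions.

Fourth, we show that the statement with no hypothesis on the BN is false under a standard cryptographic assumption. Finally, we give several cases in which the distribution need not be known.

Several of our tools come from earlier work. Passing between a distribution and its seeds through a sampler and an inverse sampler appears in the first version of \citet{CGMV26}. \citet{FYYZ26} build such a pair from Glauber dynamics with forcing marks and its time reversal. Both papers need the sampler to be local, so that the target remains simple as a function of the seed. Our observation is that for DNF a one-sided condition replaces locality. One-sided learning of DNF under the uniform distribution is due to \citet{KKM12}. Our tree algorithm is a query analogue of the hierarchical SVD \citep{Grasedyck10} and of the improper agnostic learners for quantum tensor network states \citep{BBK25,CMS26}.

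\paragraph{Summary of the contributions:}
\begin{itemize}
\item Learnability of $s$-term DNF in time $\poly(n)(s/\epsilon)^{O(c^{-1}\log(1/c))}$ under every given $c$-bounded BN (Theorem~\ref{thm:main}).
\item The same bound under every distribution whose single-site conditional probabilities are given and lie in $[c,1-c]$ (Theorem~\ref{thm:mrf}).
\item Learnability of DNF, and agnostic learnability of decision trees, in time $\poly(n,2^w,s,1/\epsilon)$ under every given BN of treewidth $w$ (Theorem~\ref{thm:tree}).
\item A conditional lower bound that rules out time $\poly(n,s,1/c)$, even for given BNs of in-degree two (Theorem~\ref{thm:lb}).
\item Learnability under unknown distributions: arbitrary trees, bounded BNs and Markov random fields of constant degree, and Ising models of constant width (Corollaries~\ref{cor:unktree} and~\ref{cor:unk}).
\end{itemize}

\paragraph{Organization of the paper:}
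Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:pin} constructs the seed representation, and Section~\ref{sec:km} gives the KM algorithm for tree models. Section~\ref{sec:lb} proves the lower bound. The learning algorithms are in Section~\ref{sec:learn}, unknown distributions are treated in Section~\ref{sec:unknown}, and Section~\ref{sec:concl} lists what remains open. The proof of the main theorem does not use Sections~\ref{sec:km} and~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
A \emph{term} $T$ is a conjunction of $|T|$ literals on distinct variables, viewed as a $\cube$-valued function. A DNF is \emph{disjoint} if no input satisfies two of its terms. A decision tree with $s$ leaves is a disjoint DNF with at most $s$ terms. We write $x_{-i}$ for $x$ without coordinate $i$.

A learner receives $s$ and $\epsilon,\delta\in(0,1/2]$, labeled examples from a distribution $D$ on $\cube^n$, and MQ access to $f:\cube^n\to\cube$. It \emph{learns} $f$ if, with probability at least $1-\delta$, it outputs $H$ with
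\[
\err(H):=\PP_{X\sim D}[H(X)\ne f(X)]\le\epsilon .
\]
The hypothesis has no access to $f$ or to examples, and our time bounds also cover its evaluation. We suppress factors polynomial in $\log(1/\delta)$. We count arithmetic operations on real numbers, and in Section~\ref{sec:km} we treat diagonalizing a symmetric matrix as a polynomial time operation.

It will be enough to construct a hypothesis $H_\omega$ that uses random coins $\omega$.

\begin{fact}\label{fact:coins}
If $\EE_\omega[\err(H_\omega)]\le e\le1$, then $\poly(1/\epsilon)$ examples and evaluations suffice to find, with probability $1-\delta$, coins $\omega$ with $\err(H_\omega)\le e+\epsilon/2$.
\end{fact}

Indeed, by Markov's inequality a random $\omega$ has error at most $e+\epsilon/4$ with probability at least $\epsilon/5$. Draw $O(\epsilon^{-1}\log(1/\delta))$ candidates, estimate their errors within $\epsilon/8$, and keep the best.

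\paragraph{Bayesian Networks.}
A BN specifies $D(x)=\prod_iP(x_i\mid x_{\pa(i)})$, where we number the variables so that parents precede their children. Put $\mu_i(x)=P(X_i=1\mid x_{\pa(i)})$. For $c\in(0,1/2]$, the BN is \emph{$c$-bounded} if every $\mu_i$ takes values in $[c,1-c]$. The \emph{treewidth} of a BN is that of its moral graph, in which each node and its parents form a clique.

A distribution of full support is \emph{locally $c$-bounded} if the functions
\[
\nu_i(x)=\PP[X_i=1\mid X_{-i}=x_{-i}]
\]
take values in $[c,1-c]$. These are the locally smooth distributions of \citet{AFK13}. The $\nu_i$ can be computed from an unnormalized density of $D$.

\paragraph{Tree Models.}
An \emph{$(N,M)$-tree model} for $D$ is a BN $Z=(Z_v)$ on a rooted tree with $N$ nodes, each with at most $M$ states, together with a map $x(\cdot)$ such that $x(Z)\sim D$ and each $x_i(z)$ depends on a single $z_v$. Hidden Markov models and mixtures of product distributions have this form. So does a BN of treewidth $w$, with $N=O(n)$ and $M=2^{O(w)}$: find a tree decomposition of width $O(w)$ \citep{RS95}, let $Z_v$ be the restriction of $X$ to bag $v$, and compute the tables by the junction tree algorithm. This takes time $\poly(n,2^w)$. In any tree model, belief propagation samples $Z$ conditioned on $x(Z)=x$ in time $\poly(n,N,M)$. See \citet{KF09} for both algorithms.

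\paragraph{The KM Algorithm.}
A \emph{noisy oracle} for $g:\Omega\to[-1,1]$ answers each query $y$ with an independent value in $[-1,1]$ whose mean is $g(y)$. We use KM and its extension through the following interface.

\begin{definition}\label{def:detector}
Let $\pi$ be a distribution on $\Omega$ and $\CT$ a family of functions on $\Omega$. A \emph{detector} for $\CT$ under $\pi$ receives $\tau,\delta\in(0,1)$ and a noisy oracle for $g$. With probability at least $1-\delta$, it either
\begin{enumerate}[(a)]
\item returns a function $\psi$ with $\EE_\pi[\psi^2]\le1$ and $\EE_\pi[g\psi]\ge\tau/4$, or
\item correctly declares that $|\EE_\pi[gt]|\le\tau$ for all $t\in\CT$.
\end{enumerate}
The function $\psi$ must be computable without the oracle, within the detector's time bound.
\end{definition}

\begin{fact}[\citealp{GL89,KM93}]\label{fact:km}
Conjunctions have a detector under the uniform distribution on $\cube^d$ that runs in time $\poly(d,1/\tau)$.
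\end{fact}

To see this, recall that KM lists every parity $\chi_S$ with $|\hat g_S|\ge\tau$ and no parity with $|\hat g_S|<\tau/2$, and estimates the listed coefficients. It only estimates means of expressions $\pm g(y)$ and $\pm g(y)g(y')$, so independent calls to a noisy oracle suffice. If the list is nonempty, return a listed parity with the sign of its coefficient. Otherwise (b) holds, because a conjunction has spectral norm $1$.

\section{BN Induced Pinnings}\label{sec:pin}

Fix $c$, and let $\theta=2^{-b}$ be the power of two with $c/2<\theta\le c$. A \emph{seed} is a string $u=(u_1,\dots,u_n)$ with $u_i\in\cube^b$, and $U$ denotes a uniform seed. For $a\in\cube$, we say that $u$ \emph{pins $x_i$ to $a$} if $u_i$ is the constant string $a^b$. For a term $T$, let $T\pin(u)$ indicate that $u$ pins each variable of $T$ to the value that $T$ requires. Thus $T\pin$ is a conjunction of $b|T|$ seed literals.

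\begin{definition}[Pinning pair]\label{def:pair}
An \emph{$\eta$-pinning pair} for $D$ consists of a randomized map $F$ from seeds to $\cube^n$ and a randomized map $B$ from $\cube^n$ to seeds, with the following properties.
\begin{enumerate}
\item[(P1)] For every term $T$ and seed $u$ with $T\pin(u)=1$, the output $F(u)$ always satisfies $T$.
\item[(P2)] For every term $T$ and $x$ with $T(x)=1$, we have $\PP[T\pin(B(x))=1]\ge\theta^{|T|}$.
\item[(P3)] For $X\sim D$, the laws of $(U,F(U))$ and $(B(X),X)$ are within total variation distance $\eta$.
\end{enumerate}
The map $F$ may draw examples from $D$, but $B$ may not.
\end{definition}

Both of our constructions generate one bit at a time. For $p\in[\theta,1-\theta]$, define a distribution $J_p$ on pairs $(u,a)\in\cube^b\times\cube$ as follows. Draw $u$ uniformly. Set $a=0$ if $u=0^b$, and $a=1$ if $u=1^b$. In the remaining case, which occurs only when $\theta<1/2$, set $a=1$ with probability $(p-\theta)/(1-2\theta)$. Then
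\begin{equation}\label{eq:gadget}
J_p(a=1)=p,\qquad J_p(u=a^b\mid a)=\frac{\theta}{J_p(a)}\ge\theta .
\end{equation}
Given $a$ and $u\ne a^b$, the string $u$ is uniform over the nonconstant strings.

\subsection{Bounded BNs}

\begin{lemma}\label{lem:bn}
Every $c$-bounded BN has a $0$-pinning pair in which $F$ and $B$ take time $O(nb)$ and evaluate each $\mu_i$ once.
\end{lemma}

\begin{proof}
Given $u$, let $F$ draw $x_i$ from $J_{\mu_i(x)}(\cdot\mid u_i)$ for $i=1,\dots,n$. This is well defined because $\mu_i$ depends only on earlier coordinates. Given $x$, let $B$ draw the $u_i$ independently from $J_{\mu_i(x)}(\cdot\mid x_i)$. Property (P1) holds by the definition of $J_p$, and (P2) follows from \eqref{eq:gadget}. For (P3),
\[
\PP[U=u,\ F(U)=x]=\prod_iJ_{\mu_i(x)}(u_i,x_i)=D(x)\prod_iJ_{\mu_i(x)}(u_i\mid x_i)=D(x)\,\PP[B(x)=u].\qedhere
\]
\end{proof}

\begin{remark}
In this construction
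\[
\EE[T\pin(U)\mid F(U)=x]=T(x)\prod_{i\in T}\frac{\theta}{P(x_i\mid x_{\pa(i)})},
\]
where the product is over the variables of $T$. We have replaced $T$ by a reweighted function with the same support. The weights do not affect the support of a sum of terms, and they let us work with a function of the seed that has spectral norm $1$. The expansion of $T$ itself is never used, so the spectral norm lower bounds of \citet{HK25} are no obstacle.
\end{remark}

\subsection{Locally Bounded Distributions}

A locally $c$-bounded distribution is a $c$-bounded BN in any order of the variables, but the resulting $\mu_i$ may be hard to compute. The next construction needs only the $\nu_i$, and it tolerates errors in them. It uses the reversed scan, as in \citet{FYYZ26}, but for a single sweep that starts from an example.

\begin{lemma}\label{lem:glauber}
Let $D$ be locally $c$-bounded. For each $i$, let $\tilde\nu_i$ be a function of $x_{-i}$ with values in $[\theta,1-\theta]$ and $\EE_D|\tilde\nu_i-\nu_i|\le\zeta$. Then $D$ has a $4n\zeta$-pinning pair in which $F$ and $B$ take time $O(nb)$ and evaluate each $\tilde\nu_i$ once, and $F$ draws one example.
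\end{lemma}

\begin{proof}
The map $F(u)$ draws $y^0\sim D$. For $i=1,\dots,n$, it obtains $y^i$ from $y^{i-1}$ by redrawing coordinate $i$ from $J_{\tilde\nu_i(y^{i-1})}(\cdot\mid u_i)$. It returns $y^n$.

The map $B(x)$ sets $y^n=x$. For $i=n,\dots,1$, it draws $u_i$ from $J_{\tilde\nu_i(y^i)}(\cdot\mid y^i_i)$, and obtains $y^{i-1}$ from $y^i$ by replacing coordinate $i$ with a fresh bit of mean $\tilde\nu_i(y^i)$. It returns $u$.

In both maps coordinate $i$ changes only at step $i$, so $y^i_i=y^n_i$. This gives (P1). It also gives (P2), since by \eqref{eq:gadget} step $i$ of $B$ pins $x_i$ to its value with probability at least $\theta$, whatever happened in earlier steps.

For (P3), first suppose that $\tilde\nu_i=\nu_i$ for all $i$. The forward process gives the history $(u,y^0,\dots,y^n)$ probability
\[
D(y^0)\prod_iD(y^i_i\mid y^i_{-i})\,J_{\nu_i(y^i)}(u_i\mid y^i_i).
\]
Since $y^{i-1}_{-i}=y^i_{-i}$, we have $D(y^{i-1})D(y^i_i\mid y^i_{-i})=D(y^i)D(y^{i-1}_i\mid y^i_{-i})$. Applying this for $i=1,\dots,n$ turns the last display into
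\[
D(y^n)\prod_iD(y^{i-1}_i\mid y^i_{-i})\,J_{\nu_i(y^i)}(u_i\mid y^i_i),
\]
which is the probability of the same history in the backward process. So the two exact processes have the same law. Each $y^i$ has law $D$ in them, because resampling a coordinate from its conditional law preserves $D$.

Now couple each approximate process with its exact version, step by step. Suppose they agree before step $i$, and let $p,\tilde p$ be the current values of $\nu_i,\tilde\nu_i$. The forward step draws $(u_i,y^i_i)$ from $J_p$ or $J_{\tilde p}$, and these laws are at distance $|p-\tilde p|$. In the backward step, the two laws of the fresh bit are at distance $|p-\tilde p|$. The two laws of $u_i$ given $y^i_i=a$ are at distance $|\theta/J_p(a)-\theta/J_{\tilde p}(a)|$. In the exact process $y^i_i$ has mean $p$ given $y^i_{-i}$, and
\[
\sum_aJ_p(a)\left|\frac\theta{J_p(a)}-\frac\theta{J_{\tilde p}(a)}\right|=\sum_a\frac{\theta\,|p-\tilde p|}{J_{\tilde p}(a)}\le2|p-\tilde p|.
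\]
Taking expectations over the exact process, the first disagreement occurs at step $i$ with probability at most $\zeta$ in the forward direction and $3\zeta$ in the backward direction. Summing over $i$ proves (P3).
\end{proof}

\section{Extending KM to Arbitrary Tree Models}\label{sec:km}

KM builds parities one variable at a time and discards partial parities of small weight. We build functions one subtree at a time and discard \emph{directions} of small weight. A \emph{product test} is a function $t(z)=\prod_vt_v(z_v)$ with $|t_v|\le1$ for all $v$. For a term $T$ of any length, $T(x(z))$ is a product test.

\begin{theorem}\label{thm:detector}
Given an $(N,M)$-tree model, product tests have a detector under the law of $Z$ that runs in time $\poly(N,M,1/\tau)$.
\end{theorem}

\begin{proof}
By inserting copies of nodes, which at most doubles $N$, assume that each node has at most two children. Give the root $o$ a dummy parent with one state. Let $Z^v$ denote the variables in the subtree of $v$, and $Y^v$ the remaining variables. Given $Z_{\pa(v)}=a$, the vector $Z^v$ is independent of $Y^v$ and has a law $\pi_{v,a}$ that we can sample from the tables. Put
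\[
R=\lceil48N^2M/\tau^2\rceil,\qquad L=MR^2 .
\]

\noindent\textbf{The algorithm.}
Working from the leaves upward, we construct for each $v\ne o$ and each parent state $a$ an orthonormal family $\CB_{v,a}$ in $L^2(\pi_{v,a})$ with at most $R$ members. Once the children of $v$ have been processed, let $e_{v,a}(z^v)$ be the column vector of all functions
\[
\frac{\one[z_v=a']}{\sqrt{P(Z_v=a'\mid Z_{\pa(v)}=a)}}\prod_{v'\text{ child of }v}\beta_{v'}(z^{v'}),
\]
where $a'$ ranges over the states of positive conditional probability and $\beta_{v'}\in\CB_{v',a'}$. There are at most $L$ such functions. They are orthonormal under $\pi_{v,a}$, because the subtrees of the children are independent given $Z_v$.

For $v\ne o$ and a value $y$ of $Y^v$ in which the parent of $v$ has state $a$, define
\[
\hat g_v(y)=\EE_{Z^v\sim\pi_{v,a}}\big[g(y,Z^v)\,e_{v,a}(Z^v)\big],\qquad
K_{v,a}=\EE\big[\one[Z_{\pa(v)}=a]\;\hat g_v(Y^v)\,\hat g_v(Y^v)^\top\big].
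\]
Compute a symmetric estimate $\tilde K_{v,a}$ within $1/R$ of $K_{v,a}$ in operator norm. Keep orthonormal eigenvectors $q$ for its $R$ largest eigenvalues, or a full eigenbasis if the dimension is at most $R$. Let $\CB_{v,a}$ consist of the corresponding functions $q^\top e_{v,a}$.

At the root, compute an estimate $\tilde g$ of $\hat g=\EE[g\,e_o]$ within $\tau/4$ in Euclidean norm. If $\|\tilde g\|>\tau/2$, return $\psi=\tilde g^\top e_o/\|\tilde g\|$. Otherwise make declaration (b) of Definition~\ref{def:detector}.

\smallskip\noindent\textbf{Running time.}
All the constructed functions can be evaluated at a point in one upward pass, in time $\poly(N,L)$. To estimate $K_{v,a}$, draw $Z$, and record zero unless $Z_{\pa(v)}=a$. In that case draw an independent $\bar Z^v\sim\pi_{v,a}$, obtain oracle answers $\gamma,\bar\gamma$ at $(Y^v,Z^v)$ and $(Y^v,\bar Z^v)$, and record
\[
\gamma\bar\gamma\;e_{v,a}(Z^v)\,e_{v,a}(\bar Z^v)^\top .
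\]
The recorded matrix has mean $K_{v,a}$, and each entry has second moment at most $1$. The median-of-means estimator therefore gives each entry on or above the diagonal within $1/(RL)$ from polynomially many samples. This gives operator norm error at most $1/R$. The entries of $\hat g$ are estimated in the same way. We use fresh samples at each node, so by a union bound all estimates are accurate with probability $1-\delta$. Assume that they are.

\smallskip\noindent\textbf{Correctness.}
If $\psi$ is returned, then $\EE[\psi^2]=1$ and $\EE[g\psi]\ge\|\tilde g\|-\tau/4\ge\tau/4$. Otherwise $\|\hat g\|\le3\tau/4$, and it suffices to show that every product test $t$ satisfies
\begin{equation}\label{eq:goal}
|\EE[gt]|\le\|\hat g\|+\tau/4 .
\end{equation}

Bessel's inequality gives $\|\hat g_v(y)\|\le1$. Hence $K_{v,a}$ is positive semidefinite with trace at most $1$, and its eigenvalues after the $R$ largest are at most $1/R$. By Weyl's inequality, the discarded eigenvalues of $\tilde K_{v,a}$ are at most $2/R$. Therefore
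\begin{equation}\label{eq:discard}
q^\top K_{v,a}\,q\le3/R\quad\text{whenever $\|q\|\le1$ and $q$ is orthogonal to the kept eigenvectors.}
\end{equation}

Define, from the leaves upward,
\[
r_v(z^v)=t_v(z_v)\prod_{v'\text{ child of }v}\bar r_{v',z_v}(z^{v'}),
\]
where for $v\neq o$ the function $\bar r_{v,a}$ is the orthogonal projection of $r_v$ onto the span of $\CB_{v,a}$ in $L^2(\pi_{v,a})$. In this space $r_v$ lies in the span of the entries of $e_{v,a}$. By induction, $r_v$ and $\bar r_{v,a}$ have norm at most $1$. Thus $r_v-\bar r_{v,a}=q_{v,a}^\top e_{v,a}$ for a vector $q_{v,a}$ to which \eqref{eq:discard} applies.

We transform $t$ into $r_o$ by visiting the nonroot nodes, children before parents, and replacing the factor $r_v$ by $\bar r_{v,Z_{\pa(v)}}$. Just before the visit to $v$, the current function is $\rho(Y^v)\,r_v(Z^v)$. Here $\rho$ is a product of factors $t_{v'}$ at unvisited nodes and factors $\bar r_{v',Z_{\pa(v')}}(Z^{v'})$ on maximal visited subtrees. These subtrees are disjoint, and they are independent given the variables outside them. Hence $\EE[\rho^2]\le1$. By Cauchy--Schwarz and \eqref{eq:discard}, the replacement changes the correlation with $g$ by
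\[
\Big|\EE\big[\rho(Y^v)\;q_{v,Z_{\pa(v)}}^\top\hat g_v(Y^v)\big]\Big|
\le\Big(\sum_aq_{v,a}^\top K_{v,a}\,q_{v,a}\Big)^{1/2}\le\sqrt{3M/R}\le\frac\tau{4N}.
\]
There are fewer than $N$ replacements. The final function $r_o$ has norm at most $1$ and lies in the span of the entries of $e_o$, so $|\EE[g\,r_o]|\le\|\hat g\|$. This proves \eqref{eq:goal}.
\end{proof}

\section{Lower Bounds for Unbounded BNs}\label{sec:lb}

The hard distribution of \citet{AK95} is sampled with a secret signing key, so their result does not cover a learner that is given the BN. We construct a public BN and put the secret in the target alone. We keep their idea of terms that check a computation, and we combine it with the DNF encoding of a local predicate from \citet{DV21}.

\begin{assumption}\label{ass:prg}
There are a constant $K$ and maps $\Gamma:\cube^\ell\to\cube^{\ell^2}$, one for each $\ell$, such that each output bit depends on at most $K$ input bits, and polynomial size circuits distinguish $\Gamma(z)$, for uniform $z$, from a uniform string with only negligible advantage.
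\end{assumption}

Any pseudorandom generator in $\mathrm{NC}^0$ with output length $\ell^{1+\Omega(1)}$ gives such maps after a constant number of compositions. The existence of these generators is a standard assumption; see, for example, \citet{JLS21}.

\begin{theorem}\label{thm:lb}
Under Assumption~\ref{ass:prg}, no algorithm learns $s$-term DNF with MQ in time $\poly(n,s,1/c)$ under all given $c$-bounded BNs of in-degree two, even for $\epsilon=\delta=1/10$.
\end{theorem}

\begin{proof}
Suppose there is a learner with running time $O((ns/c)^t)$ for an integer $t\ge1$, and put $d=9t$. Constants below may depend on $d$ and $K$. Let $\ell$ be a power of two, and split $\Gamma(z)$ into $\ell$ blocks $\Gamma_1(z),\dots,\Gamma_\ell(z)$ of length $\ell$. For $y=(j_1,\dots,j_d,i)\in[\ell]^{d+1}$, let $W_z(y)$ be bit $i$ of $\Gamma_{j_d}(\cdots\Gamma_{j_1}(z)\cdots)$. This is the tree construction of \citet{GGM86}. A hybrid argument over its polynomially many applications of $\Gamma$ shows that the whole table $W_z$ is pseudorandom.

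With $r=K^d$, we can write $W_z(y)=P_y(z_{i_1(y)},\dots,z_{i_r(y)})$, where the positions $i_j(y)$ and the predicate $P_y$ do not depend on $z$. They are computed from $y$ by a constant number of lookups in the description of $\Gamma$, which has $O(\ell^2\log\ell)$ bits. So a circuit of fan-in two and size $O(\ell^3)$ computes from $y$ all the bits
\[
e_{j,i}=\one[i_j(y)=i]\quad(j\in[r],\ i\in[\ell]),\qquad p_\beta=P_y(\beta)\quad(\beta\in\cube^r).
\]
Let $x$ have one variable for each bit of $y$ and each gate, so that $n=O(\ell^3)$. Call $x$ \emph{consistent} if every gate variable has the value prescribed by that gate's inputs. Define
\[
f_z(x)=[x\text{ is inconsistent}]\ \vee\bigvee_{\beta\in\cube^r}\Big(p_\beta\wedge\bigwedge_{j\in[r]}\ \bigwedge_{i:\,z_i\ne\beta_j}\bar e_{j,i}\Big).
\]
Inconsistency takes at most four terms per gate, so $f_z$ is a DNF with $s=O(\ell^3)$ terms. On a consistent $x$, the term indexed by $\beta$ holds exactly when $P_y(\beta)=1$ and $z_{i_j(y)}=\beta_j$ for all $j$. Hence $f_z(x)=W_z(y)$ on consistent inputs, and $f_z(x)=1$ on all others.

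Let the BN choose $y$ uniformly and evaluate the circuit, flipping each gate independently with probability $c=1/(100n)$. It is $c$-bounded, has in-degree two, and does not depend on $z$. Its law is within $1/100$ of the uniform distribution on consistent inputs.

Given a table $W$, a distinguisher runs the learner on this BN, stopping it at its time bound $O(\ell^{9t})=O(\ell^d)$. It labels examples and queries by $W(y)$ if they are consistent and by $1$ otherwise. It then draws a uniform $y$, and accepts if the hypothesis, run within the same time bound, outputs $W(y)$ on the consistent input that extends $y$. If $W=W_z$, it accepts with probability at least $0.9\cdot0.89>0.8$. If $W$ is uniform, the learner has seen only $O(\ell^d)$ of its $\ell^{d+1}$ entries, and the acceptance probability is at most $1/2+O(1/\ell)$. This contradicts the pseudorandomness of $W_z$.
\end{proof}

\section{Learning DNF and Decision Trees}\label{sec:learn}

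\subsection{From a Detector to a Predictor}

We first replace a function that we can only query by an explicit function with nearly the same correlations. The argument is standard \citep{TTV09,Feldman12}. The additional condition \eqref{eq:cal} is a weak form of calibration, which we use as in \citet{GHKRW23}.

\begin{lemma}\label{lem:fit}
Suppose we can sample $\pi$, have a detector for $\CT$ under $\pi$, and have a noisy oracle with answers in $[0,1]$ for $G:\Omega\to[0,1]$. Let $\lambda,\tau\in(0,1)$. Using $O(1/\tau^2)$ detector calls and $\poly(1/\tau)$ further samples and queries, we can find with probability $1-\delta$ an explicit $h:\Omega\to[0,1]$ such that, for $A=\{h\le\lambda\}$,
\begin{align}
|\EE_\pi[(G-h)\,t]|&\le\tau\quad\text{for all }t\in\CT,\label{eq:acc}\\
\EE_\pi[(G-h)\one_A]&\le\tau.\label{eq:cal}
\end{align}
In particular, for every $\cube$-valued $t\in\CT$ with $Gt\equiv0$,
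\begin{equation}\label{eq:onesided}
\EE_\pi[G\one_A]\le\lambda+\tau\qquad\text{and}\qquad\EE_\pi[t\,(1-\one_A)]\le\tau/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Start with $h=0$. In each round, estimate $\EE[(G-h)\one_A]$ within $\tau/4$. If the estimate exceeds $\tau/2$, put $\psi=\one_A$. Otherwise \eqref{eq:cal} holds, and we run the detector on $G-h$. If it declares \eqref{eq:acc}, we stop, and if not, it returns some $\psi$.

Whenever we do not stop, $\EE[\psi^2]\le1$ and $\EE[(G-h)\psi]\ge\tau/4$. Replace $h$ by $h+\tau\psi/4$, clipped to $[0,1]$. Clipping cannot increase the distance to $G$, so $\EE[(G-h)^2]$ falls by at least $2(\tau/4)^2-(\tau/4)^2=\tau^2/16$. There are thus at most $16/\tau^2$ updates, and we divide the failure probability among the rounds. We evaluate $h$ at a point by replaying the updates.

The first bound in \eqref{eq:onesided} follows from \eqref{eq:cal} because $h\le\lambda$ on $A$. For the second, \eqref{eq:acc} gives $\EE[ht]\le\tau$, and $h>\lambda$ outside $A$.
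\end{proof}

\subsection{Learning DNF Through Pinnings}

Set
\begin{equation}\label{eq:params}
k=\Big\lceil\frac1\theta\ln\frac{16s}\epsilon\Big\rceil,\qquad
m=\Big\lceil\theta^{-k}\ln\frac{16}\epsilon\Big\rceil,\qquad
\lambda=\frac\epsilon{16m},\qquad\tau=\frac{\lambda^2}s .
\end{equation}
Since $\theta>c/2$, each of $m$, $1/\lambda$ and $1/\tau$ is at most $(s/\epsilon)^{O(c^{-1}\log(1/c))}$. Given a pinning pair $(F,B)$, the \textbf{Pinning Algorithm} is as follows.
\begin{itemize}
\item Define $G(u)=\PP[f(F(u))=0]$. One run of $F$ and one MQ give a noisy oracle for $G$.
\item Apply Lemma~\ref{lem:fit} to $G$, with the uniform distribution on seeds and the detector of Fact~\ref{fact:km}. This gives a set $A$ of seeds.
\item On input $x$, the hypothesis runs $B(x)$ independently $m$ times, and outputs $1$ if some run lands in $A$. Fix its coins using Fact~\ref{fact:coins}.
\end{itemize}

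\begin{lemma}\label{lem:pinlearn}
If $(F,B)$ is an $\eta$-pinning pair for $D$ with $\eta\le\lambda$, then the Pinning Algorithm learns $s$-term DNF under $D$. It uses $\poly(n)(s/\epsilon)^{O(c^{-1}\log(1/c))}$ steps and calls to $F$ and $B$.
\end{lemma}

\begin{proof}
The time bound follows from \eqref{eq:params}. Assume that Lemma~\ref{lem:fit} succeeds. Let $C$ be the set of seeds that satisfy $T\pin$ for at least one term $T$ of $f$. By (P1), $G$ vanishes on $C$. Each $T\pin$ is a conjunction, so \eqref{eq:onesided} gives
\[
\PP[f(F(U))=0,\ U\in A]\le\lambda+\tau\le2\lambda,\qquad
\PP[U\in C\setminus A]\le s\tau/\lambda=\lambda .
\]
By (P3), for $X\sim D$,
\begin{equation}\label{eq:transfer}
\PP[f(X)=0,\ B(X)\in A]\le3\lambda,\qquad\PP[B(X)\in C\setminus A]\le2\lambda .
\end{equation}
If the randomized hypothesis errs on $X$, then one of four events occurs.
\begin{enumerate}[(1)]
\item $f(X)=0$ and some run lands in $A$. By \eqref{eq:transfer}, this has probability at most $3m\lambda=3\epsilon/16$.
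\item Some run lands in $C\setminus A$. By \eqref{eq:transfer}, this has probability at most $2m\lambda=2\epsilon/16$.
\item $X$ satisfies a term of $f$ with at most $k$ literals, and no run lands in $C$. By (P2), this has probability at most $(1-\theta^k)^m\le\epsilon/16$.
\item $X$ satisfies a term of $f$ with more than $k$ literals. By (P1), $F(U)$ falsifies a term $T$ whenever some literal of $T$ is pinned to false, so $\PP[T(F(U))=1]\le(1-\theta)^{|T|}$. By (P3), this event has probability at most $s(1-\theta)^k+\eta\le2\epsilon/16$.
\end{enumerate}
The expected error is therefore at most $\epsilon/2$, and Fact~\ref{fact:coins} gives a hypothesis with error at most $\epsilon$.
\end{proof}

Lemmas~\ref{lem:bn} and~\ref{lem:pinlearn} together prove the main theorem.

\begin{theorem}[Bounded BNs]\label{thm:main}
Let $D$ be specified by a $c$-bounded BN on any directed acyclic graph. Then $s$-term DNF is learnable under $D$ with MQ, using
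\[
\poly(n)\cdot(s/\epsilon)^{O(c^{-1}\log(1/c))}
\]
steps and evaluations of the conditional probabilities $\mu_i$.
\end{theorem}

Using Lemma~\ref{lem:glauber} with $\zeta=0$ in place of Lemma~\ref{lem:bn} gives the undirected version.

\begin{theorem}[Locally bounded distributions]\label{thm:mrf}
Let $D$ be locally $c$-bounded. Then $s$-term DNF is learnable under $D$ from examples and MQ, using $\poly(n)(s/\epsilon)^{O(c^{-1}\log(1/c))}$ steps and evaluations of the conditional probabilities $\nu_i$.
\end{theorem}

\subsection{Learning DNF and Decision Trees under Tree Models}

\begin{theorem}[Tree models]\label{thm:tree}
Given an $(N,M)$-tree model for $D$, the following can be done with MQ in time $\poly(n,N,M,s,1/\epsilon)$.
\begin{enumerate}[(a)]
\item Learn any $s$-term DNF.
\item For an arbitrary $f$, output with probability $1-\delta$ a hypothesis with error at most $\opt+\epsilon$, where $\opt$ is the least error of a disjoint DNF with at most $s$ terms.
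\end{enumerate}
In particular, both take time $\poly(n,2^w,s,1/\epsilon)$ under any given BN of treewidth $w$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fit} to $G(z)=1-f(x(z))$, with the law of $Z$ and the detector of Theorem~\ref{thm:detector}. On input $x$, the hypothesis samples $Z$ conditioned on $x(Z)=x$ and outputs $\one_A(Z)$; if $D(x)=0$, it outputs $0$. For a $\cube$-valued function $\varphi$ of $z$, put
\[
\mathcal E(\varphi)=\EE[G\varphi]+\EE[(1-G)(1-\varphi)]=\EE[1-G]+\EE[(2G-1)\varphi].
\]
The expected error of the hypothesis is $\mathcal E(\one_A)$.

For (a), take $\lambda=\epsilon/6$ and $\tau=\lambda^2/s$. Each term of $f$ is a product test whose product with $G$ is zero, and the sum of these tests is at least $1-G$. So \eqref{eq:onesided} gives
\[
\mathcal E(\one_A)\le\lambda+\tau+s\tau/\lambda\le\epsilon/2 .
\]

For (b), take $\lambda=1/2$ and $\tau=\epsilon/(4s+4)$. Let $\varphi$ be an optimal disjoint DNF, as a function of $z$. It is a sum of at most $s$ product tests. We use \eqref{eq:cal}, then the fact that $A=\{2h-1\le0\}$, and then \eqref{eq:acc}:
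\[
\EE[(2G-1)\one_A]\le\EE[(2h-1)\one_A]+2\tau\le\EE[(2h-1)\varphi]+2\tau\le\EE[(2G-1)\varphi]+2(s+1)\tau .
\]
Hence $\mathcal E(\one_A)\le\opt+\epsilon/2$. In both parts, Fact~\ref{fact:coins} completes the proof.
\end{proof}

\section{Learning under Unknown Distributions}\label{sec:unknown}

With MQ we can label examples drawn from any model $Q$ of our own. So we may learn under $Q$ and transfer the result to $D$, which changes the error of each hypothesis by at most $d_{TV}(D,Q)$. This is the route taken by \citet{HK25}.

\subsection{Trees}

We use the following guarantee of \citet{BGPTV23}. For any $D$ on $\cube^n$, let $\kappa$ be the least value of $d_{KL}(D\|Q)$ over tree BNs $Q$. In time $\poly(n,1/\gamma)$, the Chow--Liu algorithm with add-one smoothing outputs, with probability $1-\delta$, a tree BN $Q$ with $d_{KL}(D\|Q)\le\kappa+\gamma$. Theorem~\ref{thm:tree} accepts every tree, so this algorithm needs no modification.

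\begin{corollary}\label{cor:unktree}
Under an arbitrary unknown $D$, in time $\poly(n,s,1/\epsilon)$, one can learn $s$-term DNF to error $\epsilon+\sqrt{\kappa/2}$, and achieve error $\opt+\epsilon+\sqrt{2\kappa}$ in the setting of Theorem~\ref{thm:tree}(b). For every tree BN, $\kappa=0$.
\end{corollary}

\begin{proof}
Take $\gamma=\epsilon^2/8$. Pinsker's inequality gives $d_{TV}(D,Q)\le\sqrt{\kappa/2}+\epsilon/4$. Apply Theorem~\ref{thm:tree} to $Q$ with accuracy $\epsilon/2$. The distance is paid once for the hypothesis, and in the agnostic case once more for the comparator.
\end{proof}

\subsection{Bounded Networks on General Graphs}

\begin{lemma}\label{lem:regress}
Fix $i$ and $I\subseteq[n]\setminus\{i\}$. Suppose that $p(x)=\EE[X_i\mid X_I=x_I]$ depends on at most $\Delta$ coordinates, where $\Delta\geq1$, and takes values in $[c,1-c]$. From examples, in time $n^{O(\Delta)}\poly(1/\zeta)$, we can find with probability $1-\delta$ a function $\tilde p$ of $x_I$ with values in $[c,1-c]$ and $\EE_D|\tilde p-p|\le\zeta$.
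\end{lemma}

\begin{proof}
Consider the functions of at most $\Delta$ coordinates of $I$ whose values lie in a $\zeta/2$-net of $[c,1-c]$. The logarithm of their number is $O(\Delta\log n+2^\Delta\log(2/\zeta))$. By Hoeffding's inequality, a sample of the allowed size estimates all their losses $\EE[(X_i-q(X))^2]$ within $\zeta^2/4$. Find an empirical minimizer $\tilde p$ by trying each set of coordinates and optimizing each table entry separately. The loss of any $q$ exceeds that of $p$ by exactly $\EE[(q-p)^2]$, and this is at most $\zeta^2/4$ for some $q$ in the class. Hence $\EE[(\tilde p-p)^2]\le3\zeta^2/4$.
\end{proof}

An \emph{Ising model of width $\beta$} has density proportional to $\exp(\sum_{i<j}a_{ij}\sigma_i\sigma_j+\sum_ia_i\sigma_i)$, where $\sigma_i=2x_i-1$, $a_{ij}=a_{ji}$, and $|a_i|+\sum_{j\ne i}|a_{ij}|\le\beta$ for all $i$.

\begin{corollary}\label{cor:unk}
For fixed $c$, $\Delta$ and $\beta$, $s$-term DNF is learnable with MQ in time $\poly(n,s,1/\epsilon)$ under an unknown $D$ in each of the following cases.
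\begin{enumerate}[(a)]
\item $D$ is locally $c$-bounded and each $\nu_i$ depends on at most $\Delta$ coordinates.
\item $D$ is a $c$-bounded BN in which each node has at most $\Delta$ parents and at most $\Delta$ children.
\item $D$ is a $c$-bounded BN in which each node has at most $\Delta$ parents, and a topological order is known.
\item $D$ is an Ising model of width $\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), estimate each $\nu_i$ by Lemma~\ref{lem:regress} with $\zeta=\lambda/(4n)$, where $\lambda$ is as in \eqref{eq:params}. Then apply Lemmas~\ref{lem:glauber} and~\ref{lem:pinlearn}.

In (b), each variable occurs in at most $\Delta+1$ factors of $D$. So $\nu_i$ depends on at most $\Delta^2+\Delta$ coordinates, and flipping one bit changes $D(x)$ by a factor of at most $((1-c)/c)^{\Delta+1}$. Thus $D$ is locally $c^{\Delta+1}$-bounded, and (a) applies.

For (c), estimate each $\mu_i$ by Lemma~\ref{lem:regress} with $I=[i-1]$ and $\zeta=\epsilon/(2n)$. The estimates define a $c$-bounded BN $Q$. Coupling the two networks one variable at a time gives $d_{TV}(D,Q)\le\epsilon/2$. Apply Theorem~\ref{thm:main} to $Q$ with accuracy $\epsilon/2$.

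In (d), $\nu_i$ is the logistic function of an affine form in $\sigma_{-i}$ whose coefficients have $\ell_1$ norm at most $2\beta$. So $D$ is locally $c$-bounded with $c=1/(1+e^{2\beta})$. For a conditional mean of this form, under any input distribution, the Sparsitron algorithm of \citet{KM17} returns with probability $1-\delta$ an estimate with mean squared error at most $\zeta^2$, in time $\poly(n,\beta,1/\zeta)$. Clipping the estimate to $[c,1-c]$ does not increase its error. Continue as in (a).
\end{proof}

\section{Discussion and Conclusion}\label{sec:concl}

For learning DNF with MQ under a given BN, no tradeoff between the graph and the parameters is needed. Bounded parameters suffice on every graph, and logarithmic treewidth suffices for all parameters. Under Assumption~\ref{ass:prg}, one cannot drop both hypotheses, and the dependence on $1/c$ or on the treewidth cannot be made polynomial.

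Three questions remain. We do not know the best exponent as a function of $c$, since Theorem~\ref{thm:lb} does not match the bound $O(c^{-1}\log(1/c))$. The Pinning Algorithm relies on terms implying the target, so it does not give agnostic learning of decision trees under all bounded BNs. Finally, it needs conditional probabilities that are given or can be learned. We do not know whether DNF is learnable in polynomial time under every unknown locally bounded distribution, or under every bounded BN of constant in-degree when no topological order is known.

\end{document}
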